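\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\RCD}{\mathrm{RCD}^*}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[H\"older smoothing without couplings]{H\"older smoothing of Schr\"odinger
semigroups on $\RCD(K,N)$ spaces without couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G\"uneysu's theorem that, on an $\RCD(K,N)$ space, a
Schr\"odinger semigroup with a potential in the $\alpha$-Kato class,
$0<\alpha\leq 1$, maps bounded functions to globally $\alpha$-H\"older functions
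with an explicit constant. The proof consists of Duhamel's formula and one estimate
for the difference of two heat kernels. Our constant is the original one up to an
explicit factor, which is at most $6/(1-\alpha)$ for $\alpha<1$ and of order
$\sqrt N$ for $\alpha=1$. A correction of this kind is necessary: the constant
originally stated fails on $\IR^6$ for $\alpha$ equal or close to $1$, and the order
$\sqrt N$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The global H\"older continuity of the eigenfunctions of multi-particle Schr\"odinger
operators goes back to Kato \cite{Kato}. G\"uneysu \cite{G} traced this phenomenon to
lower Ricci curvature bounds. His main result \cite[Theorem 3.10]{G} concerns an
$\RCD(K,N)$ space $(X,\dd,\m)$ and a potential $V$ in the $\alpha$-Kato class,
$0<\alpha\leq 1$. It asserts the inequality
\begin{equation}\label{main}
\big|e^{-tH_V}\Phi(x)-e^{-tH_V}\Phi(y)\big|
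\leq\Big(2^{1-\alpha}F_K(t)^\alpha+\gamma\,A(V,K,\alpha,t)\Big)
\|\Phi\|_{L^\infty}\,\dd(x,y)^\alpha
\end{equation}
with $\gamma=1$, where $F_K$ and $A$ are the explicit finite quantities in \eqref{lip}
and \eqref{A} below. The argument in \cite{G} runs through maximal couplings of
Brownian motions, operator norm estimates for a doubly truncated potential, and two
limits. This suggests the question:\vspace{2mm}

\emph{How much of this can be read off directly from the heat kernel?}\vspace{2mm}

Theorem \ref{thm} below establishes \eqref{main}, and its consequence for
eigenfunctions, for all the spaces, potentials, exponents and times considered in
\cite{G}, with
\[
\gamma=6\min\Big\{\frac1{1-\alpha},\ 23\sqrt N\,e^{2|K|t}\Big\}\qquad(1/0:=\infty).
\]
We do not obtain $\gamma=1$, and with this value the statement is false. By
Proposition \ref{counter} it fails on $\IR^6$ for a bounded potential with compact
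support. The same proposition shows that a factor which is independent of $N$ must
tend to infinity as $\alpha\nearrow1$, and that for $\alpha=1$ the growth $\sqrt N$
cannot be improved. We do not decide whether $\gamma=1$ is admissible for small
$\alpha$.

The discrepancy comes from an interchange of a supremum and a time integral in
\cite{G}. Without that interchange, the argument given there covers only a proper
subclass of the $\alpha$-Kato class (Remark \ref{gap}). We know of no other proof in
this generality. Related Euclidean results are Simon's local H\"older estimate
\cite[Theorem B.3.5]{Simon} and the global estimates of Grzywny/Kaleta/Sztonyk
\cite{GKS} for nonlocal operators.\vspace{1mm}

The idea of our proof is to keep $x$ and $y$ fixed throughout. Duhamel's formula then
reduces \eqref{main} to a bound for
\[
\int_0^t\int_X|p(s,x,z)-p(s,y,z)|\,|V(z)|\,\m(dz)\,ds ,
\]
which is Proposition \ref{key}. For $\alpha<1$ this bound follows in two steps from the
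Chapman--Kolmogorov equation and the Lipschitz estimate for the heat flow that also
underlies \cite{G}. For $\alpha=1$ the dimension has to enter, and it does so through
the Li--Yau Harnack inequality. No couplings, strong Markov property or approximation
of $V$ are needed.

The combination of Duhamel's formula with the Lipschitz estimate is taken from
\cite{G}, and the use of Khasminskii's lemma is classical \cite{AS,Simon}. Our
averaging over an intermediate time was suggested by the factorization method of
Da~Prato/Kwapie\'n/Zabczyk \cite{DKZ}, and the idea of deriving continuity estimates
from a Harnack inequality is familiar from Moser \cite{Moser}.

\section{Differences of heat kernels}

Let $X\equiv(X,\dd,\m)$ be an $\RCD(K,N)$ space, where $K\in\IR$, $N\in[1,\infty)$ and
$\m$ has full support. Let $H\geq0$ be its Laplacian, so that $H=-\Delta$ on $\IR^N$.
The heat kernel $p(s,x,z)$ of $H$ is continuous, is a probability density in $z$, and
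satisfies the Chapman--Kolmogorov equation. For Borel functions $f$ we write
$P_sf(x):=\int_Xp(s,x,z)f(z)\,\m(dz)$ whenever this makes sense.

We use two published estimates, neither of which involves a potential.
\begin{itemize}
\item \emph{Lipschitz smoothing} (\cite[Theorem 6.5]{AGS}, and \cite[Section 7]{AGMR}
for $\sigma$-finite $\m$). For bounded real $f$, $s>0$ and $x,y\in X$,
\begin{equation}\label{lip}
|P_sf(x)-P_sf(y)|\leq F_K(s)\,\dd(x,y)\|f\|_{L^\infty},\qquad
F_K(s):=\Big(2\int_0^se^{2Kr}dr\Big)^{-1/2}.
\end{equation}
\item \emph{The Li--Yau Harnack inequality} (\cite{GM}, and \cite[Theorem 1.3]{Jiang}
for $\sigma$-finite $\m$). With $k:=\max\{-K,0\}$, for $0<s<u$ and
$a,b,z\in X$,\footnote{Apply the cited theorem with the curvature bound $-k$. It passes
from $P_s$ to the kernel by continuity. For $k>0$ its time factor is printed as
$\big((1-e^{-2ku/3})/(1-e^{-2ks/3})\big)^{N/2}$, which is at most $(u/s)^{N/2}$.
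Integrating the differential inequality \cite[Theorem 1.2]{Jiang} gives this factor
times $e^{Nk(u-s)/3}$. The form \eqref{harnack} follows from either version.}
\begin{equation}\label{harnack}
p(s,a,z)\leq p(u,b,z)\Big(\frac us\Big)^{N/2}
\exp\Big(\frac{e^{2ku/3}\,\dd(a,b)^2}{4(u-s)}+\frac{Nk(u-s)}3\Big).
\end{equation}
\end{itemize}
The function $F:=F_K$ is decreasing, and $F(s)\sim(2s)^{-1/2}$ as $s\to0+$.

\begin{Definition}[\cite{G}]
Let $\alpha\in(0,1]$. The \emph{$\alpha$-Kato class} $\mathcal K^\alpha(X)$ consists of
the Borel functions $V:X\to\IR$ with
\[
\lim_{t\to0+}\sup_{z\in X}\int_0^ts^{-\alpha/2}P_s|V|(z)\,ds=0 .
\]
\end{Definition}

Fix such a $V$, and for $\beta\in\{0,\alpha\}$ put
\[
C_\beta(t):=\sup_{z\in X}\int_0^tF(s)^\beta P_s|V|(z)\,ds .
\]
Since $F$ decreases, $P_{r+s}=P_rP_s$ and $P_r1=1$, we have
\begin{equation}\label{sub}
F(t)^\alpha C_0(t)\leq C_\alpha(t),\qquad
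C_\beta(r)\leq C_\beta(r+s)\leq C_\beta(r)+C_\beta(s).
\end{equation}
The Kato condition says that $C_\alpha(0+)=0$. By \eqref{sub}, both $C_0$ and
$C_\alpha$ are therefore finite and continuous on $[0,\infty)$.

Now fix $x\neq y$ in $X$ and set
\[
\delta:=\dd(x,y),\qquad q_s(z):=|p(s,x,z)-p(s,y,z)|,\qquad
Q(s):=\int_Xq_s|V|\,d\m .
\]
Taking for $f$ in \eqref{lip} the sign of $p(s,x,\cdot)-p(s,y,\cdot)$ gives
\begin{equation}\label{tv}
\|q_s\|_{L^1}\leq\min\{2,\delta F(s)\}\leq2^{1-\alpha}\delta^\alpha F(s)^\alpha .
\end{equation}
This elementary inequality takes the place of the coupling argument in \cite{G}. The
potential is handled by the next estimate.

\begin{Proposition}\label{key}
For all $t>0$,
\[
\int_0^tQ(u)\,du\leq c\,2^{1-\alpha}\delta^\alpha C_\alpha(t),\qquad\text{where }
c:=\min\Big\{\frac1{1-\alpha},\ 23\sqrt N\,e^{2|K|t}\Big\}.
\]
\end{Proposition}

\begin{proof}
The two bounds are proved independently.\vspace{1mm}

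\emph{The bound $1/(1-\alpha)$, for $\alpha<1$.} The Chapman--Kolmogorov equation gives
\begin{equation}\label{ck}
Q(r+s)\leq\int_Xq_r\,P_s|V|\,d\m\qquad(r,s>0).
\end{equation}
As $F(r+s)\leq F(s)$, it follows that for $0<r<t$,
\[
\int_r^tF(u)^\alpha Q(u)\,du
\leq\int_Xq_r\int_0^{t-r}F(s)^\alpha P_s|V|\,ds\,d\m
\leq\min\{2,\delta F(r)\}\,C_\alpha(t).
\]
Integrate this against $dv(r)$, where $v:=F^{-\alpha}$ increases from $v(0+)=0$. Since
$F(u)^\alpha\int_0^udv(r)=1$, Tonelli's theorem yields
\[
\int_0^tQ(u)\,du\leq C_\alpha(t)\int_0^\infty\min\{2,\delta v^{-1/\alpha}\}\,dv
=\frac{2^{1-\alpha}\delta^\alpha}{1-\alpha}\,C_\alpha(t).
\]

\emph{The bound $23\sqrt Ne^{2|K|t}$, for $\alpha\leq1$.} Put
\[
\phi(s):=s+\delta\sqrt{s/N},\qquad \eta(s):=e^{2kt}\delta\sqrt{N/s},\qquad
g(s):=P_s|V|(x)+P_s|V|(y).
\]
If $u=\phi(s)\leq2t$ and $a,b\in\{x,y\}$, then the logarithm of the factor multiplying
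$p(u,b,z)$ in \eqref{harnack} is at most
$(\frac12+\frac14e^{2kt}+kt)\,\delta\sqrt{N/s}\leq\eta(s)$. Hence
\[
e^{-\eta(s)}\big(p(s,x,z)+p(s,y,z)\big)\leq2\min_{b\in\{x,y\}}p(u,b,z)
=p(u,x,z)+p(u,y,z)-q_u(z),
\]
and so
\[
Q(\phi(s))+e^{-\eta(s)}g(s)\leq g(\phi(s))\qquad\text{whenever }\phi(s)\leq 2t.
\]
Let $w(u):=\max\{2-u/t,0\}$. Multiply the last inequality by $w(\phi(s))\phi'(s)$ and
integrate over $s>0$. Using $\phi'\geq1$, $w\geq1$ on $[0,t]$ and
$\int_0^{2t}g\leq2C_0(2t)<\infty$, we get
\[
\int_0^tQ(u)\,du\leq\int_0^{2t}\big[w(s)-w(\phi(s))e^{-\eta(s)}\big]\,g(s)\,ds .
\]
For $0<s<2t$ the bracket is at most $2$, and it is also at most
\[
\frac{\phi(s)-s}t+2\eta(s)\leq4\eta(s)\leq L\delta F(s),\qquad
L:=4\sqrt{2N}\,e^{2|K|t},
\]
because $F(s)^{-2}\leq2se^{4t\max\{K,0\}}$. As $L\geq1$, the bracket is thus at most
$L\,2^{1-\alpha}\delta^\alpha F(s)^\alpha$. Finally,
$\int_0^{2t}F^\alpha g\leq2C_\alpha(2t)\leq4C_\alpha(t)$ by \eqref{sub}, and
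$16\sqrt2<23$.
\end{proof}

\section{Schr\"odinger semigroups with $\alpha$-Kato potentials}

We first recall the meaning of the objects in \eqref{main}. Let $\IE^z$ denote the
expectation under the Wiener measure $\PP^z$, the law of the continuous Markov process
with transition density $p$ that starts at $z\in X$ (see e.g.\ \cite{Suzuki}). For
$V\in\mathcal K^\alpha(X)$ and bounded Borel $\Phi:X\to\mathbb C$, put
\[
S_t\Phi(z):=\IE^z\Big[e^{-\int_0^tV(\omega(s))ds}\,\Phi(\omega(t))\Big].
\]
This is a bounded function of $z$ by Khasminskii's argument. Indeed, choose $r>0$ with
$C_0(r)\leq1/2$. Ordering the time variables and using the Markov property gives
$\IE^z\big[(\int_0^r|V(\omega(s))|ds)^n\big]\leq n!\,C_0(r)^n$. Summing the exponential
series and using the Markov property again, we find
\begin{equation}\label{khas}
\sup_{z\in X}\IE^z\Big[e^{\int_0^t|V(\omega(s))|ds}\Big]\leq2^{\lceil t/r\rceil}.
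\end{equation}
The operators $S_t$ form a positivity preserving semigroup.

Let $H_V$ be the form sum of $H$ and $V$. The Feynman--Kac formula \cite{AM} states
that $e^{-tH_V}\Phi=S_t\Phi$ almost everywhere if $\Phi\in L^2(X)\cap L^\infty(X)$. As
in \cite{G}, for $\Phi\in L^\infty(X)$ the symbol $e^{-tH_V}\Phi(z)$ stands for
$S_t\Phi(z)$. The constant in \eqref{main} is\footnote{This product of two suprema is
the definition used in the proof of \cite[Theorem 3.10]{G}. The display in that theorem
can also be read as the supremum of a product. That quantity is not larger, so
Proposition \ref{counter} applies to both readings.}
\begin{equation}\label{A}
A(V,K,\alpha,t):=2^{2-\alpha}M(t)\,C_\alpha(t/2)<\infty,\qquad
M(t):=\sup_{z\in X}S_t1(z).
\end{equation}

\begin{Theorem}\label{thm}
Let $\alpha\in(0,1]$, $V\in\mathcal K^\alpha(X)$, $t>0$, and let $c$ be as in
Proposition \ref{key}.\\
a) Every $\Phi\in L^\infty(X)$ satisfies, for all $x,y\in X$,
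\[
\big|e^{-tH_V}\Phi(x)-e^{-tH_V}\Phi(y)\big|
\leq\Big(2^{1-\alpha}F_K(t)^\alpha+6c\,A(V,K,\alpha,t)\Big)
\|\Phi\|_{L^\infty}\,\dd(x,y)^\alpha .
\]
b) If $\Psi\in\mathrm{Dom}(H_V)\cap L^\infty(X)$ and $H_V\Psi=\lambda\Psi$ with
$\lambda\in\IR$, then $\Psi$ has a representative such that, for all $x,y\in X$,
\[
|\Psi(x)-\Psi(y)|
\leq e^{t\lambda}\Big(2^{1-\alpha}F_K(t)^\alpha+6c\,A(V,K,\alpha,t)\Big)
\|\Psi\|_{L^\infty}\,\dd(x,y)^\alpha .
\]
\end{Theorem}

\begin{proof}
a) We may assume that $|\Phi|\leq1$ everywhere and $x\neq y$. Let $\tau$ be the largest
number in $(0,t]$ with $C_0(\tau)\leq1$. For $0\leq s\leq\tau$, Jensen's inequality
gives $S_s1\geq e^{-C_0(s)}\geq1/e$, so that
\begin{equation}\label{jensen}
|S_{t-s}\Phi|\leq S_{t-s}1\leq e\,S_{t-s}S_s1\leq eM(t).
\end{equation}
Along $\PP^z$-almost every path, the fundamental theorem of calculus gives
\[
e^{-\int_0^tV(\omega(r))dr}=e^{-\int_\tau^tV(\omega(r))dr}
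-\int_0^\tau V(\omega(s))\,e^{-\int_s^tV(\omega(r))dr}\,ds .
\]
The integral of the modulus of the last integrand is at most
$e^{\int_0^t|V(\omega(r))|dr}$, so Fubini's theorem applies by \eqref{khas}. Multiplying
by $\Phi(\omega(t))$, taking expectations and using the Markov property, we obtain
Duhamel's formula at every point of $X$:
\begin{equation}\label{duhamel}
S_t\Phi=P_\tau S_{t-\tau}\Phi-\int_0^\tau P_s(VS_{t-s}\Phi)\,ds .
\end{equation}
Subtracting its values at $x$ and $y$ and using \eqref{jensen},
\[
|S_t\Phi(x)-S_t\Phi(y)|\leq\|q_\tau\|_{L^1}\|S_{t-\tau}\Phi\|_{L^\infty}
+eM(t)\int_0^tQ(s)\,ds .
\]
By \eqref{sub} we have $2^{1-\alpha}M(t)C_\alpha(t)\leq A:=A(V,K,\alpha,t)$, so
Proposition \ref{key} bounds the second term by $ecA\delta^\alpha$. If $\tau=t$, then
\eqref{tv} bounds the first term by $2^{1-\alpha}F(t)^\alpha\delta^\alpha$. If $\tau<t$,
then $C_0(\tau)=1$, hence $F(\tau)^\alpha\leq C_\alpha(t)$ by \eqref{sub}, and
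\eqref{tv} and \eqref{jensen} bound the first term by $eA\delta^\alpha$. Since
$e(1+c)\leq6c$, the claim follows in both cases.\\
b) By the spectral theorem, $\Psi=e^{t\lambda}e^{-tH_V}\Psi$ almost everywhere. Apply a).
\end{proof}

\section{The constant in Euclidean space}

This section is not needed for Theorem \ref{thm}. It shows that the factor $\gamma$ in
\eqref{main} cannot be dropped. Let $X=\IR^N$ with Lebesgue measure, where $N\geq3$ and
$K=0$, and put
\[
\gamma_N:=\frac{\Gamma(N/2)}{\sqrt2\,\Gamma((N-1)/2)} .
\]
Then $\gamma_6=8/(3\sqrt{2\pi})>1$, and $\gamma_N\sim\sqrt N/2$ as $N\to\infty$.

\begin{Proposition}\label{counter}
Let $0<\gamma<\gamma_N$. There are a bounded, compactly supported $V\geq0$ and points
$x,y\in\IR^N$ for which \eqref{main}, with $t=1$ and $\Phi=1$, fails for $\alpha=1$ and
for all $\alpha<1$ sufficiently close to $1$.
\end{Proposition}

\begin{proof}
It suffices to violate \eqref{main} for $\alpha=1$ and some $t>0$. Indeed, both sides
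are unchanged when $(V,t,x,y)$ is replaced by
$(tV(\sqrt t\,\cdot),1,x/\sqrt t,y/\sqrt t)$, and for bounded $V$ the right-hand side is
continuous in $\alpha$. So suppose that \eqref{main} holds with $\alpha=1$ and $\Phi=1$
for all $t,x,y$ and all bounded, compactly supported $V\geq0$.

Let $W$ be such a potential and set
\[
I(x):=\int\frac{W(z)\,dz}{|x-z|^{N-1}},\qquad
U(x):=\int_0^\infty P_sW(x)\,ds
=\frac{\Gamma(N/2-1)}{4\pi^{N/2}}\int\frac{W(z)\,dz}{|x-z|^{N-2}} .
\]
For $V=\epsilon W$ with $\epsilon>0$ we have $M(t)\leq1$. Integrating the Gaussian
kernel in time therefore gives
\[
A(\epsilon W,0,1,t)\leq2\epsilon\sup_x\int_0^\infty(2s)^{-1/2}P_sW(x)\,ds=\epsilon B,
\qquad B:=\frac{\sqrt2\,\Gamma((N-1)/2)}{2\pi^{N/2}}\,\sup I .
\]
Put $Z:=\int_0^\infty W(\omega(s))\,ds$ and let $t\to\infty$ in \eqref{main}. As
$F_0(t)\to0$, we find
\[
\big|\IE^x[e^{-\epsilon Z}]-\IE^y[e^{-\epsilon Z}]\big|\leq\gamma\epsilon B|x-y| .
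\]
By monotone convergence, $(1-\IE^x[e^{-\epsilon Z}])/\epsilon\to\IE^x[Z]=U(x)$ as
$\epsilon\to0$. Hence the $C^1$ function $U$ satisfies $|\nabla U|\leq\gamma B$. Since
$\partial_1U(0)=\frac{\Gamma(N/2)}{2\pi^{N/2}}\int z_1|z|^{-N}W(z)\,dz$, this implies
\begin{equation}\label{linear}
\gamma_N\int\frac{z_1}{|z|^N}\,W(z)\,dz\leq\gamma\sup I .
\end{equation}

Given $0<\theta<1<R$, we now take $W(z):=1/|z|$ on the truncated cone
$\{1<|z|<R,\ z_1>\theta|z|\}$, and $W:=0$ elsewhere. The integral in \eqref{linear} is
then at least $\theta I(0)$, and $I(0)=\sigma_\theta\log R$, where $\sigma_\theta>0$ is
the area of a spherical cap. On the other hand, for $x\neq0$,
\[
I(x)-I(0)\leq\int_{\IR^N}\Big(\frac1{|x-z|^{N-1}}-\frac1{|z|^{N-1}}\Big)_+
\frac{dz}{|z|}=:b_N .
\]
By rotation and scaling, $b_N$ does not depend on $x$. It is finite, because the
integrand vanishes for $|z|<|x|/2$, is integrable near $x$, and is $O(|z|^{-N-1})$ at
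infinity. Thus \eqref{linear} gives
\[
\gamma_N\,\theta\,\sigma_\theta\log R\leq\gamma\,(\sigma_\theta\log R+b_N).
\]
Letting $R\to\infty$ and then $\theta\to1$ yields $\gamma_N\leq\gamma$, a contradiction.
\end{proof}

\begin{Remark}\label{gap}
1. The proof in \cite{G} arrives at the integral
\[
\widetilde C:=\int_0^{t/2}F(s)^\alpha\sup_{z\in X}P_s|V|(z)\,ds
\]
and bounds it by $C_\alpha(t/2)$ with the help of a maximizing sequence of points. Such
a sequence depends on $s$ in general, so this step is not valid. What the argument does
give is \eqref{main} with $\gamma A$ replaced by
$2^{2-\alpha}\widetilde C\sup_{s\leq t}M(s)$. That estimate also follows at once from
the formulas above: use \eqref{duhamel} with $\tau=t$ (it holds for every
$\tau\in(0,t]$), then \eqref{ck} with $r=s$, and \eqref{tv}.\vspace{1mm}

2. The integral $\widetilde C$ can be infinite for $V\in\mathcal K^\alpha(X)$, for any
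$\alpha\in(0,1]$. On $\IR^3$, let $B_n$ be the ball of radius $r_n:=2^{-n}$ around
$x_n:=(n,0,0)$, and let $V:=\sum_{n\geq1}n^{-1}r_n^{\alpha-2}1_{B_n}$. In view of
\[
\int_0^1s^{-\alpha/2}p(s,x,z)\,ds\leq\mathrm{const}\cdot|x-z|^{-1-\alpha}e^{-|x-z|^2/8},
\]
the terms with $n\geq n_0$ contribute $O(1/n_0)$ to the Kato integral over $(0,1)$,
uniformly in $x$. The sum of the other terms is bounded, so
$V\in\mathcal K^\alpha(\IR^3)$. However,
$P_sV(x_n)\geq\mathrm{const}\cdot n^{-1}r_n^{\alpha-2}$ for $r_{n+1}^2\leq s\leq r_n^2$,
so $\widetilde C$ dominates a positive multiple of a tail of the harmonic series. The
estimate in 1.\ is therefore empty for this potential, while Theorem \ref{thm} applies.
\end{Remark}

\end{document}
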